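\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}

\begin{document}

\title[Boundary Harnack by a single maximization]{The boundary Harnack inequality by a single maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the boundary Harnack inequality in Lipschitz domains, for divergence and non-divergence operators at once, by applying the classical growth lemma at a maximum point of one explicit function. Neither a Carleson estimate nor an induction over scales is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a proof of the boundary Harnack inequality which consists of a Harnack chain estimate, the choice of a maximum point, and one application of the growth lemma.

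We first fix the notation. Points of $\R^n$ are written $x=(x',x_n)$. Let $g$ be a function on the unit ball of $\R^{n-1}$, with Lipschitz constant at most $L$ and $g(0)=0$. Put
$$h(x):=x_n-g(x'),\qquad \Gamma:=\{h=0\},\qquad \mathcal C_r:=\{|x'|<r,\ 0<h<r\}.$$
We consider the operators
$$\mathcal Lu=\operatorname{div}(A(x)\nabla u)\qquad\text{and}\qquad \mathcal Lu=\operatorname{tr}(A(x)D^2u),$$
where $A$ is measurable and $\lambda I\le A\le\Lambda I$ for some $0<\lambda\le\Lambda<\infty$. As usual, solutions belong to $H^1_{loc}$ in the first case and to $W^{2,n}_{loc}$ in the second.

\begin{thm}\label{main}
Let $u$ and $v$ be positive solutions of $\mathcal Lu=\mathcal Lv=0$ in $\mathcal C_1$ which vanish continuously on $\Gamma$, with $u(e_n/2)=v(e_n/2)=1$. There is a constant $C=C(n,\lambda,\Lambda,L)$ such that
$$C^{-1}\le \frac uv\le C\quad\text{in }\mathcal C_{1/2}.$$
\end{thm}

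For the Laplacian the theorem goes back to \cite{K,An,Da,W}. It was proved in \cite{CFMS} for divergence form operators, and in \cite{B,FGMS} for non-divergence form operators. Rougher domains are studied in \cite{JK,BB1,BB2,Ai}. Safonov \cite{S} and Kim and Safonov \cite{KiS} showed that growth lemmas can replace the Green function and harmonic measure.

The closest earlier work, and the simplest proof known to us, is that of De Silva and Savin \cite{DS}, which covers both types of operators; see also \cite[Appendix B]{FR}. Besides Harnack chains, it has three components. The growth lemma is iterated along a thin boundary layer, which gives an almost positivity statement. That statement is then iterated over dyadic scales. The second iteration is started by the Carleson estimate $u,v\le C$, which is proved separately from the local maximum principle in $L^p$ for small $p$. Hara \cite{H1} has recently put this line of argument in an axiomatic form. For divergence form equations, including the $p$-Laplacian, he also gave a proof by De Giorgi iteration on the functions $(v-tu)^+$ \cite{H2}.

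Our aim is to dispense with all three components. If $v(x_0)>Nu(x_0)$, we maximize
$$\Phi\big((v-tu)^+(x)\big)-|x-x_0|-(N-t)$$
with respect to both the point $x$ and the level $t\le N$. Up to normalization, $\Phi(a)=\arctan\log a$. Since $\Phi$ is bounded, at the maximum the quotient $v/u$ still exceeds $N-1$. The maximum cannot lie at a small height $d$ above $\Gamma$, because the growth lemma would then let us gain about $|\log d|^{-2}$ in the first term while losing only $3d$ in the other two. It therefore lies well inside the domain, where $v/u$ is bounded by the interior Harnack inequality.

Several ideas behind this choice are old. Playing the growth of a subsolution against an a priori bound that blows up at the boundary is the argument of Domar \cite{Do} and Carleson \cite{Ca}, also used in \cite{CFMS}. Giving up a small amount in the level $t$ is a feature of the box argument \cite{BB1,Ai}. Replacing a sequence of points by a penalized maximum is the device of Ekeland \cite{E}, and weighted maxima play a similar role in proofs of the interior Harnack inequality, as in \cite{S}. What appears to be new is the joint maximization in $(x,t)$, which yields the Carleson estimate and the comparison together.

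We use two classical interior estimates, due to De Giorgi and Moser in divergence form and to Krylov and Safonov in non-divergence form; see \cite[Chapters 8 and 9]{GT} and \cite[Chapter 4]{CC}. Subsolutions are understood in the weak sense in the first case, and as viscosity subsolutions for the maximal Pucci operator in the second.

\begin{thm}[Harnack inequality]\label{H}
If $u\ge0$ and $\mathcal Lu=0$ in $B_r(z)$, then
$$\sup_{B_{r/2}(z)}u\le C(n,\lambda,\Lambda)\inf_{B_{r/2}(z)}u.$$
\end{thm}

\begin{thm}[Growth lemma]\label{G}
Let $\varphi\ge0$ be a subsolution in $B_r(z)$, continuous in $\overline B_r(z)$. If $|\{\varphi=0\}\cap B_r(z)|\ge\eta|B_r|$ for some $\eta>0$, then
$$\max_{\overline B_r(z)}\varphi\ge e^\sigma\varphi(z),\qquad\text{where }\sigma=\sigma(n,\lambda,\Lambda,\eta)>0.$$
\end{thm}

Theorem \ref{G} is the weak Harnack inequality for the supersolution $\max\varphi-\varphi$. We apply it to extensions by zero, with $A$ extended by $\lambda I$. Recall that if $\mathcal Lw=0$ in an open set $\Omega$, and $w^+$ vanishes continuously on the part of $\p\Omega$ inside a ball, then the extension of $w^+$ by zero is a subsolution in that ball. Indeed, it is the uniform limit of the subsolutions $(w-\varepsilon)^+$, which vanish near $\p\Omega$.

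Section 2 contains the complete proof of Theorem \ref{main}. In Section 3 we adapt it to H\"older, NTA and slit domains.

\section{Proof of Theorem \ref{main}}

By symmetry it suffices to bound $v/u$ from above. Step 1 records what Theorems \ref{H} and \ref{G} say in a Lipschitz domain, and the argument itself is in Steps 2 and 3. A constant is universal if it is determined by $n,\lambda,\Lambda,L$. We set
$$\kappa:=\frac1{4(1+L)},\qquad\text{so that}\qquad |h(x)-h(y)|\le\frac{|x-y|}{4\kappa}.$$

\medskip

\textit{Step 1. Two standard estimates.} For $x\in\mathcal C_{3/4}$ the ball $B_{\kappa h(x)}(x)$ lies in $\mathcal C_1$. Join $x$ to $e_n/2$ by moving vertically to the surface $\{h=1/2\}$ and then along this surface. The heights change geometrically on the vertical part, so $C(1+|\log h(x)|)$ applications of Theorem \ref{H} in such balls compare the values at the two ends. As $h(x)<3/4$, there is a universal $K$ with
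\begin{equation}\label{chain}
h^{K}\le u,v\le h^{-K}\quad\text{in }\mathcal C_{3/4}.
\end{equation}

For $t\ge0$ define
$$w_t:=(v-tu)^+\ \text{ in }\mathcal C_1,\qquad w_t:=0\ \text{ in }\{h\le0\}.$$
Since $0\le w_t\le v$ in $\mathcal C_1$, the function $w_t(x)$ is continuous in $(x,t)$, and each $w_t$ is a subsolution in $U:=\{|x'|<1,\ h<1\}$. If $d=h(z)>0$ and $\overline B_{2d}(z)\subset U$, then
\begin{equation}\label{growth}
\max_{\overline B_{2d}(z)}w_t\ge e^\sigma w_t(z),
\end{equation}
with $\sigma>0$ universal. This is Theorem \ref{G} with $\eta=\kappa^n$, because the ball of center $z-\frac32de_n$ and radius $2\kappa d$ is contained in $B_{2d}(z)\cap\{h\le0\}$.

\medskip

\textit{Step 2. The maximum point.} Suppose that $v(x_0)>Nu(x_0)$ for some $x_0\in\mathcal C_{1/2}$ and $N\ge1$. We must bound $N$ by a universal constant.

The ball $B:=\overline B_\kappa(x_0)$ satisfies $B\subset U$ and $B\cap\{h>0\}\subset\mathcal C_{3/4}$. The function
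$$\Phi(a):=\frac{\kappa}{2\pi}\Big(\frac\pi2+\arctan\log a\Big),\qquad\Phi(0):=0,$$
is continuous and increasing on $[0,\infty)$, and $\Phi<\kappa/2$. Let $(z,s)$ be a maximum point of
\begin{equation}\label{F}
F(x,t):=\Phi(w_t(x))-|x-x_0|-(N-t)
\end{equation}
on the compact set $B\times[0,N]$. Since $F(z,s)\ge F(x_0,N)>0$, we have
\begin{equation}\label{loc}
w_s(z)>0,\qquad |z-x_0|+(N-s)<\kappa/2.
\end{equation}
In particular $z\in\mathcal C_{3/4}$. Writing $d:=h(z)$, we obtain from \eqref{loc} and \eqref{chain}
\begin{equation}\label{N}
N-1<s<\frac{v(z)}{u(z)}\le d^{-2K}.
\end{equation}

\medskip

\textit{Step 3. A lower bound for $d$.} If $d\ge\kappa/4$ we are done. Otherwise \eqref{loc} gives $\overline B_{2d}(z)\subset B$ and $s-d>0$. Lower the level from $s$ to $s-d$, and let
$$b:=w_{s-d}(z)=w_s(z)+d\,u(z).$$
Then $d\,u(z)\le b\le v(z)$, so by \eqref{chain}
\begin{equation}\label{b}
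|\log b|\le(K+1)|\log d|.
\end{equation}
By \eqref{growth} there is $y\in\overline B_{2d}(z)$ with $w_{s-d}(y)\ge e^\sigma b$. The inequality $F(y,s-d)\le F(z,s)$ now gives
$$3d\ \ge\ \Phi(w_{s-d}(y))-\Phi(w_s(z))\ \ge\ \Phi(e^\sigma b)-\Phi(b).$$
By the mean value theorem for $\arctan$ on $[\log b,\log b+\sigma]$, and by \eqref{b},
$$3d\ \ge\ \frac{\kappa}{2\pi}\cdot\frac{\sigma}{1+\big(\sigma+(K+1)|\log d|\big)^2}.$$
Since $d\log^2d\to0$ as $d\to0$, this forces $d\ge c$ for a universal $c>0$. By \eqref{N}, the proof is complete.
\qed

\begin{rem}
The bound $v\le Cu$ was obtained without using the boundary values of $u$. The choice $u\equiv1$ is therefore allowed, and gives the Carleson estimate $v\le C$ in $\mathcal C_{1/2}$.
\end{rem}

\section{Further extensions}

The function \eqref{F} also handles the other classes of domains treated in \cite{DS}. The results for these domains are known, and we derive them from one statement, in which $h$ is any measure of the height above the boundary.

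\begin{thm}\label{gen}
Let $\Omega\subset\R^n$ be open, $x_0\in\Omega$, $0<\rho\le1$ and $B:=\overline B_\rho(x_0)$. Let $u,v\ge0$ solve $\mathcal Lu=\mathcal Lv=0$ in $\Omega$, and let $v$ vanish continuously on $\p\Omega\cap B$. Suppose that there are a continuous $h:\Omega\to[0,\infty)$ and constants $K>0$ and $\gamma,\eta\in(0,1)$ such that
\begin{enumerate}
\item[(i)] $u\ge \exp(-Kh^{-\gamma})$ and $v\le \exp(Kh^{-\gamma})$ in $\Omega\cap B\cap\{h>0\}$;
\item[(ii)] $|B_r(z)\cap\Omega\cap\{h<\eta r\}|\le(1-\eta)|B_r|$ whenever $z\in\Omega$ and $B_r(z)\subset B$.
\end{enumerate}
Then $v(x_0)\le Cu(x_0)$, with $C=C(n,\lambda,\Lambda,\rho,K,\gamma,\eta)$.
\end{thm}

\begin{proof}
Fix $p\in(1,1/\gamma)$ and replace $\Phi$ by
$$\Phi(a):=c_0\int_{-\infty}^{\log a}\frac{d\tau}{(1+|\tau|)^p},$$
with $c_0$ chosen so that $\Phi(\infty)=\rho/2$. Let $w_t$ be $(v-tu)^+$, extended by zero outside $\Omega$. Suppose that $v(x_0)>Nu(x_0)$ with $N\ge1$, and let $(z,s)$ maximize \eqref{F} on $B\times[0,N]$. As in \eqref{loc},
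$$a:=w_s(z)>0,\qquad|z-x_0|+(N-s)<\rho/2.$$
Take $\sigma$ from Theorem \ref{G}, and put
$$\theta:=\frac{1+e^\sigma}2,\qquad r:=\frac{\Phi(\theta a)-\Phi(a)}3.$$
Then
\begin{equation}\label{r}
c\,(1+|\log a|)^{-p}\le r<\rho/6,
\end{equation}
so $\overline B_r(z)\subset B$ and $s-r>0$. For every $y\in\overline B_r(z)$, the inequality $F(y,s-r)\le F(z,s)$ gives $\Phi(w_{s-r}(y))\le\Phi(a)+2r<\Phi(\theta a)$. Hence
$$w_s\le w_{s-r}<\theta a\quad\text{in }\overline B_r(z).$$
In this ball the subsolution $\varphi:=(w_s-a/2)^+$ is thus strictly less than $(\theta-\frac12)a=e^\sigma\varphi(z)$. By Theorem \ref{G}, it is positive on a subset of measure greater than $(1-\eta)|B_r|$. By (ii), there is $y\in B_r(z)\cap\Omega$ with $w_s(y)>a/2$ and $h(y)\ge\eta r$. At this point
$$a/2<v(y),\qquad r\,u(y)\le w_{s-r}(y)<\theta a,$$
and (i) yields $1+|\log a|\le Cr^{-\gamma}$. Together with \eqref{r} this gives $r\ge c\,r^{p\gamma}$. As $p\gamma<1$, the radius $r$ is bounded below. Using (i) once more,
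$$N-1<s<\frac{v(y)}{u(y)}\le\exp\big(2K(\eta r)^{-\gamma}\big)\le C,$$
which proves the theorem.
\end{proof}

\subsection{H\"older domains}
Theorem \ref{main} remains true if $g$ only satisfies $|g(x')-g(y')|\le L|x'-y'|^\alpha$ with $\frac12<\alpha<1$. The constant then depends also on $\alpha$; compare \cite{BB2,DS}.

Indeed, for $x\in\mathcal C_{3/4}$ the ball of center $x$ and radius $c\,h(x)^{1/\alpha}$ lies in $\mathcal C_1$. The chain of Step 1 now has at most $Ch(x)^{1-1/\alpha}$ balls, so
$$|\log u|,\ |\log v|\le Kh^{-\gamma}\quad\text{in }\mathcal C_{3/4},\qquad\gamma:=\frac1\alpha-1<1.$$
This is (i) for $\Omega=\mathcal C_1$, $x_0\in\mathcal C_{1/2}$ and $\rho+L\rho^\alpha=1/4$. A vertical line meets $\{0<h<\eta r\}$ in a set of length at most $\eta r$, so (ii) holds for a small $\eta=\eta(n)$ by Fubini's theorem.

\subsection{NTA domains}
Let $D$ be a domain with $0\in\p D$, and let $h:=\operatorname{dist}(\cdot,\p D)$. Assume that there are $M\ge1$ and $e\in D$ with $h(e)\ge1/M$, such that each $x\in D\cap B_1$ is joined to $e$ by a curve $\xi:[0,\ell]\to D\cap B_M$, parametrized by arc length, with
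$$\xi(0)=x,\qquad\ell\le M,\qquad h(\xi(\tau))\ge\tau/M.$$
Uniform domains, and in particular the NTA domains of \cite{JK}, have this property after a dilation about any boundary point. Let $u,v>0$ be solutions in $\Omega:=D\cap B_{2M}$ which vanish continuously on $\p D\cap B_{2M}$, with $u(e)=v(e)=1$. Then
$$C^{-1}\le\frac uv\le C\quad\text{in }D\cap B_{1/2},\qquad C=C(n,\lambda,\Lambda,M).$$

We check the hypotheses of Theorem \ref{gen} with $\rho=1/2$. Since also $h(\xi(\tau))\ge h(x)-\tau$, we have $h(\xi(\tau))\ge(h(x)+\tau)/(2M+1)$. A Harnack chain along $\xi$ therefore needs at most $C(1+|\log h(x)|)$ balls, which gives (i) with $\gamma=1/2$. For (ii), take the curve starting at $z$ and the point $y:=\xi(\min\{r/2,\ell\})$. Then $h(y)\ge r/(2M)$, so $B_{r/(4M)}(y)$ lies in $B_r(z)\cap\{h\ge r/(4M)\}$. Thus (ii) holds with $\eta=(4M)^{-n}$.

\subsection{Slit domains}
Let $h$ and the Lipschitz graph $\Gamma$ be as in Section 1. Let $\mathcal P$ be a closed subset of $\Gamma$, and set $\Omega:=\{|x'|<1,\ |h|<1\}\setminus\mathcal P$. Suppose that $u,v\ge0$ are solutions in $\Omega$, that $v$ vanishes continuously on $\mathcal P$, and that $v\le1\le u$ at both points $\pm e_n/2$. Then
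$$v\le Cu\quad\text{in }\{|x'|<1/2,\ |h|<1/2\}\setminus\mathcal P,$$
where $C$ is universal, and so does not depend on $\mathcal P$.

To see this, apply Theorem \ref{gen} with $|h|$ in place of $h$ and $\rho=\kappa$. The chains of Step 1, used on each side of $\Gamma$, give (i) with $\gamma=1/2$. Condition (ii) follows again from Fubini's theorem.

\begin{thebibliography}{FGMS}

\bibitem[Ai]{Ai} Aikawa H., {\it Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan 53 (2001), 119--145.

\bibitem[An]{An} Ancona A., {\it Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien}, Ann. Inst. Fourier 28 (1978), 169--213.

\bibitem[BB1]{BB1} Bass R.F. and Burdzy K., {\it A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. 134 (1991), 253--276.

\bibitem[BB2]{BB2} Bass R.F. and Burdzy K., {\it The boundary Harnack principle for non-divergence form elliptic operators}, J. London Math. Soc. (2) 50 (1994), 157--169.

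\bibitem[B]{B} Bauman P., {\it Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. 22 (1984), 153--173.

\bibitem[CC]{CC} Caffarelli L. and Cabr\'e X., {\it Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, Providence, RI, 1995.

\bibitem[CFMS]{CFMS} Caffarelli L., Fabes E., Mortola S. and Salsa S., {\it Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem[Ca]{Ca} Carleson L., {\it On the existence of boundary values for harmonic functions in several variables}, Ark. Mat. 4 (1962), 393--399.

\bibitem[Da]{Da} Dahlberg B., {\it Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288.

\bibitem[DS]{DS} De Silva D. and Savin O., {\it A short proof of boundary Harnack principle}, J. Differential Equations 269 (2020), 2419--2429; arXiv:1909.00062.

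\bibitem[Do]{Do} Domar Y., {\it On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem[E]{E} Ekeland I., {\it On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem[FGMS]{FGMS} Fabes E., Garofalo N., Mar\'in-Malave S. and Salsa S., {\it Fatou theorems for some nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 227--252.

\bibitem[FR]{FR} Fern\'andez-Real X. and Ros-Oton X., {\it Regularity theory for elliptic PDE}, EMS Press, 2022; arXiv:2301.01564.

\bibitem[GT]{GT} Gilbarg D. and Trudinger N., {\it Elliptic partial differential equations of second order}, second edition, Springer, Berlin, 1983.

\bibitem[H1]{H1} Hara T., {\it Boundary Harnack principle for abstract supersolutions on uniform domains}, preprint (2026), arXiv:2611.01586.

\bibitem[H2]{H2} Hara T., {\it Boundary Harnack principle for $p$-harmonic functions on uniform domains}, preprint (2026), arXiv:2612.00618.

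\bibitem[JK]{JK} Jerison D. and Kenig C., {\it Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982), 80--147.

\bibitem[K]{K} Kemper J.T., {\it A boundary Harnack principle for Lipschitz domains and the principle of positive singularities}, Comm. Pure Appl. Math. 25 (1972), 247--255.

\bibitem[KiS]{KiS} Kim H. and Safonov M., {\it Boundary Harnack principle for second order elliptic equations with unbounded drift}, J. Math. Sci. 179 (2011), 127--143.

\bibitem[S]{S} Safonov M., {\it Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser. 2, 229 (2010), 211--232.

\bibitem[W]{W} Wu J.-M., {\it Comparisons of kernel functions, boundary Harnack principle and relative Fatou theorem on Lipschitz domains}, Ann. Inst. Fourier 28 (1978), 147--167.

\end{thebibliography}
\end{document}
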